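# A short proof of the Prähofer–Spohn conjecture for TASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Arous and Corwin determined the height fluctuations of TASEP with two-sided Bernoulli initial data. Their proof passes through last passage percolation and uses the limit theorems of Baik–Ben Arous–Péché and Ferrari–Spohn. We prove every case of their theorem directly, including the stationary one, without using any earlier KPZ or random matrix limit theorem. One determinant, checked against the backward equation, and one estimate on a circle give all three $t^{1/3}$ laws. The Gaussian and shock laws then follow by monotonicity.

## 1. Introduction

### 1.1 The theorem

In TASEP on $\mathbb Z$, each particle jumps one step to the right at rate 1 if the target site is empty. The initial occupation variables $\eta_0(i)$ are independent, with mean $\rho_-$ for $i\le0$ and $\rho_+$ for $i>0$. The height function is defined by $h_t(j)-h_t(j-1)=1-2\eta_t(j)$, with $h_t(0)$ equal to twice the number of jumps from 0 to 1 up to time $t$.

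Fix $\rho_\pm\in[0,1]$ and $|y|<1$. Put
$$
y_\pm=1-2\rho_\pm,\qquad d_+=(y-y_+)^+,\qquad d_-=(y_--y)^+,\qquad \bar h=\tfrac12\bigl(1+y^2-\max(d_-,d_+)^2\bigr).
$$

To define the limit laws, let
$$
A(u,v)=\int_0^\infty \mathrm{Ai}(u+r)\,\mathrm{Ai}(v+r)\,dr,\qquad B(u)=\int_u^\infty \mathrm{Ai}(r)\,dr,
$$
and write $(f\otimes g)(u,v)=f(u)g(v)$. With operators, Fredholm determinants and the pairing $\langle f,g\rangle=\int fg$ all taken on $(s,\infty)$, set
$$
F_{\rm GUE}(s)=\det(I-A),\qquad F_{\rm GOE}^2(s)=\det\bigl(I-A-(1-B)\otimes \mathrm{Ai}\bigr),\qquad F_{\rm BR}=\mathcal G',
$$
where
$$
\mathcal G(s)=F_{\rm GUE}(s)\Bigl[s+\langle B,1\rangle-\bigl\langle 1-B,\,(I-A)^{-1}(A1-B)\bigr\rangle\Bigr].\tag{1}
$$
These are the laws called $F_0$, $F_1$ and $F_{1,1}$ in [BC]. The first two formulas are Definition 1.1 of [BBP]. The third is the Ferrari–Spohn formula for the Baik–Rains law, as written in [BFP, Theorem 1.2 with $m=1$, $\tau=0$, and the remark after it]. All three are continuous probability distribution functions, and $F_{\rm GUE}>0$.

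**Theorem.** *Let $t\to\infty$.*

**(a)** *If $d_-=d_+=0$, that is, $y_-\le y\le y_+$, then for every real $x$,*
$$
P\Bigl(t\bar h-h_t([yt])\le 2^{-1/3}(1-y^2)^{2/3}t^{1/3}x\Bigr)\to
\begin{cases}
F_{\rm GUE}(x),& y_-<y<y_+,\\
F_{\rm GOE}^2(x),& y_-<y_+,\ y\in\{y_-,y_+\},\\
F_{\rm BR}(x),& y_-=y=y_+.
\end{cases}
$$

**(b)** *Otherwise, let $Z_\pm$ be independent centered Gaussians with variances $4\rho_\pm(1-\rho_\pm)d_\pm$. Then*
$$
\frac{t\bar h-h_t([yt])}{\sqrt t}\Rightarrow
\begin{cases}
Z_+,& d_+>d_-,\\
Z_-,& d_->d_+,\\
\max(Z_-,Z_+),& d_-=d_+>0.
\end{cases}
$$

This is Conjecture 7.1 of Prähofer and Spohn [PS], and it contains the main theorem of [BC], Theorem 1.1. To match the cases, put $y_c=1-\rho_--\rho_+$. Then $d_+>d_-$ means $y>\max(y_+,y_c)$, and $d_->d_+$ means $y<\min(y_-,y_c)$. The case $d_-=d_+>0$ is the shock: $\rho_-<\rho_+$, $y=y_c$ and $d_\pm=\rho_+-\rho_-$. The additional restrictions $y<1-\rho_+$ and $y>-\rho_-$ in the Gaussian cases of [BC] are not needed.

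### 1.2 Previous proofs

Several cases were settled separately:

- the stationary Gaussian case, by Ferrari and Fontes [FF];
- step initial data, by Johansson [J];
- the shock, by the methods of Seppäläinen [Se] and Rezakhanlou [R];
- one-sided data, by Nagao and Sasamoto [NS] and Baik, Ben Arous and Péché [BBP];
- the stationary critical case, by Ferrari and Spohn [FS], with the law found by Baik and Rains [BR].

Ben Arous and Corwin [BC] completed the picture. They map TASEP to last passage percolation, apply the spiked Wishart theorems of [BBP] and Onatski [O], combine these by couplings, quote [FS], and translate back. Corwin, Ferrari and Péché [CFP] proved a multipoint version along similar lines, with Schur process asymptotics and [BFP] as inputs.

Later routes to the stationary case use the stochastic six-vertex model [A], two-sided $q$-Whittaker processes [IS], or a Schur process with a $2\times2$ matrix kernel and analytic continuation [EFL].

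### 1.3 What is new

The new contribution is the proof. Apart from the central limit theorem and the properties of the limit laws just stated, its only probabilistic input is the following classical fact.

> **Burke's theorem** ([Sp]; [L, Chapter VIII, §4]). If the sites to the right of a TASEP particle are initially i.i.d. Bernoulli$(\rho)$, then its jumps form a Poisson process of rate $1-\rho$.

There are three simplifications.

1. **The exact formula is obtained by row operations** (§2). There is no last passage model, RSK correspondence, Schur process or random matrix.
2. **One estimate gives all three $t^{1/3}$ laws** (§3). The stationary case is a one-sided limit of a rank-one identity and needs no analytic continuation. Sections 2 and 3 replace everything that [BC] takes from [BBP], [O] and [FS].
3. **Part (b) is a corollary of part (a)** (§4). It needs no further asymptotic analysis, tail bounds or hydrodynamic limit.

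Several ingredients have precedents. The determinant (4) is of Schütz type [Sc, RS], and telescoping its rows is a device of [NS, RS]. Checking a TASEP formula against the backward equation is the method of [NQR]. A slow leader followed by random gaps is used in [IS]. Identities between contour-integral determinants and Fredholm determinants appear in [BL, §4].

Formula (3) itself is known for last passage percolation, where it comes from the kernel of [BP] and the shift argument of [BR, FS]. The rank-one cancellation in §3.4 follows [FS, BFP]. The minimum in §4 is the microscopic Hopf–Lax principle used in [Se, R, BC].

### 1.4 The basic coupling

A height profile has increments $\pm1$ and satisfies $h(j)\equiv j \pmod 2$. Give each $j$ a rate-one Poisson clock. When it rings, replace $h(j)$ by $1+\min(h(j-1),h(j+1))$. This is the TASEP dynamics, run simultaneously from all profiles.

The update commutes with taking minima and with adding even constants. Hence the evolution preserves minima and order, and does not increase the supremum distance between profiles.

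## 2. An exact formula

Put $p=1-\rho_-$, $q=1-\rho_+$ and $\delta=q-p$, and assume $p<1$ and $q>0$. Modify the initial state so that site 0 is empty and site 1 is occupied. By §1.4, the resulting height $\tilde h$ satisfies $|\tilde h_t-h_t|\le2$ at all times.

For $m,n\ge1$ let
$$
T=\inf\{t:\tilde h_t(m-n)\ge m+n\},\qquad J(t)=\int_0^te^{-\delta(t-s)}P(T\le s)\,ds,
$$
$$
M(w)=w^m(w-p),\qquad N(w)=(w-1)^n(w-q).
$$
All contours are counterclockwise, and $\oint$ includes the factor $1/(2\pi i)$.

**Proposition 1.** *For $t\ge0$,*
$$
J(t)=q^m(1-p)^ne^{-(n+q)t}\,\tau(t),\qquad
\tau(t)=\det\left[\oint_{|w|=2}\frac{e^{tw}\,w^{n-k+l}}{M(w)N(w)}\,dw\right]_{k,l=0}^n.\tag{2}
$$
*If $\delta>0$, then*
$$
\delta J(t)=\det(I-K)_{(t,\infty)},\qquad
K(s,s')=\oint_{\Gamma_M}\!dw\oint_{\Gamma_N}\!dz\;\frac{e^{sw-s'z}}{w-z}\,\frac{N(w)M(z)}{M(w)N(z)}.\tag{3}
$$
*Here $\Gamma_M$ surrounds $0$ and $p$, $\Gamma_N$ surrounds $q$ and $1$, and $\operatorname{Re}w<\operatorname{Re}z$ on these contours.*

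**Proof.** *Step 1: reduction to $n+1$ particles.* Label the particles from right to left, with $x_0(0)=1$. Then $\tilde h_t(j)\ge j+2n$ exactly when $x_n(t)>j$. In the coordinates $\lambda_k=x_k+k-m-1$, this says
$$
\{T\le t\}=\{\lambda_n(t)\ge0\}.
$$
A particle is unaffected by those behind it. So by Burke's theorem, $\lambda=(\lambda_0\ge\dots\ge\lambda_n)$ has the law of the following Markov chain. The coordinate $\lambda_0$ increases by one at rate $q$. For $k\ge1$, $\lambda_k$ increases by one at rate 1 unless $\lambda_k=\lambda_{k-1}$.

The initial gaps are geometric. Thus initially $\lambda_0=-m$, and each configuration $-m-1\ge\lambda_1\ge\dots\ge\lambda_n$ has probability $(1-p)^np^{-m-1-\lambda_n}$.

*Step 2: a deterministic start.* Let $\pi_0=1$ and $\pi_{l+1}=(w-q)(w-1)^l$. To a rational function $R$ associate the row vector
$$
[R]=\Bigl(\oint_{|w|=2}e^{tw}R(w)\pi_l(w)\,dw\Bigr)_{l=0}^n.
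$$
Put $R_k(j)=w^j/\pi_{k+1}(w)$. Then
$$
\partial_t[R_k(j)]=[R_k(j+1)],\qquad R_k(j+1)-R_k(j)=R_{k-1}(j)\quad(k\ge1).
$$
We claim that $P_\lambda(\lambda_n(t)\ge0)$ equals
$$
W(t,\lambda)=q^{-\lambda_0}e^{-(n+q)t}\det\bigl([R_0(\lambda_0)],\dots,[R_n(\lambda_n)]\bigr).\tag{4}
$$

Write $\nabla_k$ for the forward difference in $\lambda_k$. The first identity gives
$$
\partial_tW=q\nabla_0W+\sum_{k\ge1}\nabla_kW.
$$
The second gives $\nabla_kW=0$ when $\lambda_k=\lambda_{k-1}$, since two rows then coincide. So $W$ solves the backward equation.

Now take $t=0$. If $\lambda_n<0$, the last row vanishes, because its integrands are $O(w^{-2})$ at infinity. If $\lambda_n\ge0$, there is no pole at 0, and the matrix is triangular with diagonal $q^{\lambda_0},1,\dots,1$. Hence $W(0,\lambda)=\mathbf 1_{\lambda_n\ge0}$.

Finally, $W$ and $\partial_tW$ grow at most exponentially in $\lambda$, and the number of jumps is dominated by a Poisson variable. So $W(t-s,\lambda(s))$ is a martingale, which proves the claim.

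*Step 3: averaging.* The initial probability depends only on $\lambda_n$. Sum (4) first over $\lambda_1\in[\lambda_2,-m-1]$. Row 1 telescopes to $[R_2(-m)]-[R_2(\lambda_2)]$, and the second term can be dropped because it equals row 2. Sum in the same way over $\lambda_2,\dots,\lambda_{n-1}$. For the last row use
$$
\sum_{j\le-m-1}p^{-m-1-j}w^j=\frac{w^{-m}}{w-p}.
$$
The rows are now $[Q_k/(MN)]$, where
$$
Q_0=(w-p)(w-1)^n,\qquad Q_k=(w-p)(w-1)^{n-k-1}\ \ (0<k<n),\qquad Q_n=1.
$$
Row operations replace these polynomials by $w^{n+1}-(n+p)w^n,\ w^{n-1},\dots,w,1$. Column operations replace $\pi_l$ by $w^l$.

When $\tau$ is differentiated row by row, only its top row contributes. So the determinant we have obtained is $\tau'-(n+p)\tau$, and
$$
P(T\le t)=(\partial_t+\delta)\Bigl[q^m(1-p)^ne^{-(n+q)t}\tau(t)\Bigr].
$$
Also $\tau(0)=0$, since the last row vanishes as before. Integrating gives (2).

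*Step 4: the Fredholm form.* Let $\delta>0$. On polynomials of degree at most $n$, define the bilinear forms
$$
H_\bullet(P,Q)=\oint_{\Gamma_\bullet}\frac{e^{tw}PQ}{MN}\,dw,\qquad \bullet\in\{M,N\}.
$$
Then $\tau=\pm\det(H_N+H_M)$. The form $H_N$ depends on $e^{tw}P$ only modulo $N$. Multiplication by $e^{tw}$ modulo $N$ has eigenvalues $e^{qt},e^t,\dots,e^t$. So $\det H_N$ is a constant times $e^{(n+q)t}$.

If $F$ is entire and $w$ is outside $\Gamma_N$, the residue theorem gives
$$
\oint_{\Gamma_N}\frac{F(z)\,dz}{N(z)(w-z)}=\frac{(F\bmod N)(w)}{N(w)}.\tag{5}
$$
Define
$$
U_s=\bigl(e^{-sw}M(w)\bigr)\bmod N,\qquad Uf=\int_t^\infty f(s)U_s\,ds,\qquad VP(s)=\oint_{\Gamma_M}\frac{e^{sw}P(w)}{M(w)}\,dw.
$$
We have $H_N(U_s,Q)=\oint_{\Gamma_N}e^{(t-s)z}Q(z)/N(z)\,dz$. Integrating over $s$ and applying (5) to $Q$ gives
$$
H_N(UVP,Q)=\oint_{\Gamma_M}\!dw\oint_{\Gamma_N}\!dz\;\frac{e^{tw}}{z-w}\,\frac{P(w)Q(z)}{M(w)N(z)}=-H_M(P,Q).
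$$
Hence $\tau=\pm\det H_N\cdot\det(I-UV)$. By (2), $J(t)=C\det(I-UV)$ with $C$ independent of $t$.

As $t\to\infty$, the matrix $UV$ tends to 0, and $J(t)\to1/\delta$ because $T<\infty$ almost surely. So $C=1/\delta$. Finally $\det(I-UV)=\det(I-VU)$, and by (5) the kernel $(VU_{s'})(s)$ of $VU$ is $K(s,s')$. ∎

## 3. Proof of part (a)

### 3.1 Scaling

Put
$$
c=\frac{1+y}2,\qquad \chi=c(1-c),\qquad \varepsilon=(\chi/t)^{1/3},\qquad a=\frac{c-p}\varepsilon,\qquad b=\frac{q-c}\varepsilon.
$$
The hypothesis $y_-\le y\le y_+$ says that $p\le c\le q$. Moreover $p=c$ exactly when $y=y_-$, and $q=c$ exactly when $y=y_+$.

The event in (a) is $\{h_t([yt])\ge t\bar h-2\chi x/\varepsilon\}$. Since $|h-\tilde h|\le2$, it lies between two events of the form $\{T\le t\}$, each with
$$
m=c^2t-\chi x/\varepsilon+O(1),\qquad n=(1-c)^2t-\chi x/\varepsilon+O(1).\tag{6}
$$
Fix such $m,n$, and set $t_0=t-x/\varepsilon$ and $X=\varepsilon(T-t_0)$. Then $\{T\le t\}=\{X\le x\}$, so it suffices to find the limit law of $X$.

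Write $w=c-\varepsilon\zeta$, $z=c+\varepsilon\xi$, and
$$
\Phi(w)=e^{t_0(w-c)}\Bigl(\frac{1-w}{1-c}\Bigr)^n\Bigl(\frac cw\Bigr)^m.
$$
Define complex measures by
$$
\int F\,d\mu=\frac1\varepsilon\oint_{|w|=c-\varepsilon}\Phi(w)F(\zeta)\,dw,\qquad
\int F\,d\nu=-\frac1\varepsilon\oint_{|1-z|=1-c-\varepsilon}\frac{F(\xi)}{\Phi(z)}\,dz.
$$
In (3), use the identity
$$
\frac1{w-z}\,\frac{(w-q)(z-p)}{(w-p)(z-q)}=\frac1{w-z}+\frac{\delta}{(w-p)(z-q)},
$$
and move the contours to these two circles. For $a,b\ne1$, the rescaled and conjugated kernel $\varepsilon^{-1}e^{c(v-u)/\varepsilon}K(t_0+u/\varepsilon,\,t_0+v/\varepsilon)$ becomes $K_0+(a+b)f\otimes g$, where
$$
K_0(u,v)=\iint\frac{e^{-u\zeta-v\xi}}{\zeta+\xi}\,d\mu\,d\nu,
$$
$$
f(u)=\int\frac{e^{-u\zeta}}{a-\zeta}\,d\mu+\mathbf 1_{a<1}\,\Phi(p)e^{-au},\qquad
g(v)=\int\frac{e^{-v\xi}}{b-\xi}\,d\nu+\mathbf 1_{b<1}\,\frac{e^{-bv}}{\Phi(q)}.
$$
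The last terms are the residues at $p$ and $q$ when these poles lie outside the circles. So for $a+b>0$, fixed $s$ and large $t$, formula (3) at time $t_0+s/\varepsilon$ reads
$$
(a+b)\int_{-\infty}^se^{-(a+b)(s-r)}P(X\le r)\,dr=\det\bigl(I-K_0-(a+b)f\otimes g\bigr)_{(s,\infty)}.\tag{7}
$$

### 3.2 The estimate

Fix $s$. For functions on $[s,\infty)$, write $F_t\rightsquigarrow F$ if $F_t\to F$ locally uniformly and $|F_t(u)|\le Ce^{-u}$ for all large $t$. For kernels, the required bound is $Ce^{-u-v}$.

**Lemma 2.** *We have $\varepsilon\Phi'(c)\to0$ and $K_0\rightsquigarrow A$. If $p<c$, then $af\rightsquigarrow\mathrm{Ai}$. If $p=c$, then $1-f\rightsquigarrow B$. Likewise, $bg\rightsquigarrow\mathrm{Ai}$ if $q>c$, and $1-g\rightsquigarrow B$ if $q=c$.*

**Proof.** By (6), for $w$ near $c$,
$$
\frac{\Phi'(w)}{\Phi(w)}=-\frac{t(w-c)^2}{w(1-w)}+\frac x\varepsilon\Bigl(\frac{\chi}{w(1-w)}-1\Bigr)+O(1).
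$$
For bounded $\zeta$ this is $-\zeta^2/\varepsilon+O(1)$. Since $\Phi(c)=1$, we get $\varepsilon\Phi'(c)\to0$, and $\Phi(c-\varepsilon\zeta)\to e^{\zeta^3/3}$ locally uniformly.

On the circle $w=re^{i\alpha}$ with $r=c-\varepsilon$,
$$
\frac{\partial\log|\Phi(w)|}{\partial\cos\alpha}=r\Bigl(t_0-\frac n{|1-w|^2}\Bigr)\ge r\Bigl(t_0-\frac n{(1-c+\varepsilon)^2}\Bigr)\sim\frac{2c^2}{\varepsilon^2}.
$$
Put $\alpha=-\varepsilon\theta/c$, with $|\alpha|\le\pi$. Since $1-\cos\alpha\ge2\alpha^2/\pi^2$ and $\Phi(r)$ is bounded, for large $t$ we have on the whole circle
$$
|\Phi(w)|\le Ce^{-\theta^2/5},\qquad \operatorname{Re}\zeta\ge1,\qquad|\zeta-1|\le|\theta|.
$$
Therefore, for $u\ge s$,
$$
|\Phi(w)e^{-u\zeta}|\le Ce^{-u}\,e^{|s\theta|-\theta^2/5}.
$$
Also $\zeta\to1+i\theta$, and $d\mu=\Phi(w)(w/c)\,d\theta/2\pi$.

The substitution $z\mapsto1-z$ turns $\nu$ into $\mu$ with $(c,m,n)$ replaced by $(1-c,n,m)$. So the same statements hold for $\nu$.

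The factors $1/(\zeta+\xi)$ and $1/\zeta$ are bounded. If $p<c$, then $a\to\infty$ and $|a-\zeta|=|w-p|/\varepsilon\ge a-1$, so $a/(a-\zeta)$ is bounded and tends to 1. All the claims now follow by dominated convergence from
$$
\mathrm{Ai}(u)=\frac1{2\pi}\int_{\mathbb R}e^{\zeta^3/3-u\zeta}\,d\theta,\qquad\zeta=1+i\theta.
$$
Indeed, inserting $1/\zeta$ in this integral gives $B(u)$, and inserting $1/(\zeta+\xi)$ in a product of two such integrals gives $A(u,v)$. ∎

### 3.3 The fan and its edges: $p<q$

The left side of (7) is $P(X+\mathcal E/(a+b)\le s)$, where $\mathcal E$ is an independent standard exponential variable. Since $a+b\to\infty$, this extra term does not affect the limit law.

By Lemma 2, the kernel in (7) converges to

- $A$, if $p<c<q$, because $(a+b)/(ab)\to0$;
- $A+(1-B)\otimes\mathrm{Ai}$, if $p=c$;
- the transpose of the latter, if $q=c$.

In each case the kernel is bounded by $Ce^{-u}$ or by $Ce^{-v}$. By Hadamard's inequality, the $k$th term of its Fredholm series is at most $C_1^kk^{k/2}/k!$ in absolute value. So the determinants converge, to $F_{\rm GUE}(s)$ in the first case and to $F^2_{\rm GOE}(s)$ in the other two.

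### 3.4 The stationary case: $p=q=c$

By Lemma 2, $K_0\to A$ in operator norm on $L^\infty(s,\infty)$. The operator $I-A$ is invertible there, since $F_{\rm GUE}(s)>0$. So for large $t$ we may define
$$
\varphi=(I-K_0)^{-1}(K_01+f-1),\qquad\text{so that}\qquad(I-K_0)(1+\varphi)=f.
$$
These functions converge uniformly, and $\varphi=K_0(1+\varphi)+f-1=O(e^{-u})$. Hence
$$
\varphi\rightsquigarrow(I-A)^{-1}(A1-B).\tag{8}
$$

Hold $t$ fixed for the moment. Apply (7) with $p=c$ and $q=c+\varepsilon b$, where $0<b<1/2$. The objects $\Phi,K_0,f,\varphi$ do not depend on $b$; write $g_b$ for $g$. The kernels have finite rank, $g_b$ is integrable, and
$$
I-K_0-bf\otimes g_b=(I-K_0)\bigl(I-b(1+\varphi)\otimes g_b\bigr).
$$
So the right side of (7), divided by $b$, equals
$$
\det(I-K_0)\Bigl[\frac1b-\langle g_b,1\rangle-\langle g_b,\varphi\rangle\Bigr].
$$

Let $b\downarrow0$. The residue term of $g_b$ cancels the singularity:
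$$
\frac1b-\int_s^\infty\frac{e^{-bv}\,dv}{\Phi(c+\varepsilon b)}=\frac1b\Bigl(1-\frac{e^{-bs}}{\Phi(c+\varepsilon b)}\Bigr)\longrightarrow s+\varepsilon\Phi'(c).
$$
The integral term of $g_b$ is uniformly $O(e^{-v})$ and tends to $g_0-1$. By (2), $J$ is continuous in $q$. So the left side of (7), divided by $b$, tends to $\int_{-\infty}^sP(X\le r)\,dr$ for the system with $q=c$. We have shown that
$$
\int_{-\infty}^sP(X\le r)\,dr=\det(I-K_0)\Bigl[s+\varepsilon\Phi'(c)+\langle1-g_0,1\rangle-\langle g_0,\varphi\rangle\Bigr].
$$

Now let $t\to\infty$. By Lemma 2 and (8), the right side tends to $\mathcal G(s)$ in (1), for every $s$. The left side is convex in $s$, with right derivative $P(X\le s)$. When convex functions converge pointwise to a differentiable function, their right derivatives converge. Hence $P(X\le s)\to F_{\rm BR}(s)$. This completes the proof of (a). ∎

## 4. Proof of part (b)

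We use only the following consequence of (a): for any two densities and any $|y|<1$ with $y_-\le y\le y_+$,
$$
h_t([yt])=\tfrac12(1+y^2)\,t+O_P(t^{1/3}).\tag{9}
$$
Here $O_P(t^{1/3})$ denotes a term that is tight after division by $t^{1/3}$.

Let $h_0^+$ equal $h_0(j)$ for $j\ge0$ and $|j|$ for $j\le0$. Let $h_0^-$ equal $h_0(j)$ for $j\le0$ and $|j|$ for $j\ge0$. These are two-sided Bernoulli profiles with densities $(1,\rho_+)$ and $(\rho_-,0)$. Since $h_0=\min(h_0^-,h_0^+)$, the basic coupling gives
$$
h_t=\min(h_t^-,h_t^+).\tag{10}
$$
Put $k_\pm=[yt]-[y_\pm t]$ if $d_\pm>0$, and $k_\pm=0$ otherwise. Let $S_\pm=h_0(k_\pm)-Eh_0(k_\pm)$.

**Lemma 3.** $\;h_t^\pm([yt])=\tfrac12(1+y^2-d_\pm^2)\,t+S_\pm+O_P(t^{1/3})$.

**Proof.** We treat $h^+$; the argument for $h^-$ is its mirror image. If $d_+=0$, the claim is (9) for the densities $(1,\rho_+)$. If $\rho_+=1$, then $h^+_t(j)=-j$ for all $t$, and the claim is immediate.

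Otherwise $-1<y_+<y$ and $k=k_+\ge0$. Let $h_0^{\rm stat}$ agree with $h_0$ on $j\ge0$, and continue it to the left with independent Bernoulli$(\rho_+)$ occupations. Let $h_0^{\rm step}(j)=h_0(k)+|j-k|$. All profiles have increments $\pm1$, so $h_0^{\rm stat}\le h_0^+\le h_0^{\rm step}$. Hence
$$
h_t^{\rm stat}([yt])\le h_t^+([yt])\le h_t^{\rm step}([yt]).
$$
Move the origin to the point $(k,h_0(k))$. The outer two processes become TASEPs with densities $(\rho_+,\rho_+)$ and $(1,0)$, observed at $[y_+t]$. So (9) applies to both, and both bounds have the form
$$
h_0(k)+\tfrac12(1+y_+^2)\,t+O_P(t^{1/3}).
$$
Finally, $Eh_0(k)=y_+d_+t+O(1)$, and $2y_+d_++y_+^2=y^2-d_+^2$. ∎

The sums $S_-$ and $S_+$ involve disjoint sets of sites, so they are independent. By the central limit theorem, $-t^{-1/2}(S_-,S_+)\Rightarrow(Z_-,Z_+)$. By (10) and Lemma 3,
$$
\frac{t\bar h-h_t([yt])}{\sqrt t}=\max_\pm\Bigl\{-\frac{S_\pm}{\sqrt t}-\frac{\sqrt t}2\bigl(\max(d_-,d_+)^2-d_\pm^2\bigr)\Bigr\}+O_P(t^{-1/6}).
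$$
If $d_-\ne d_+$, the term with the smaller $d_\pm$ tends to $-\infty$. If $d_-=d_+$, both terms remain. This proves (b). ∎

**Remark.** If one grants the one-sided and stationary limit theorems, as [BC] does, then Sections 2 and 3 can be replaced by one inequality. Let $H_t$ evolve from $H_0(j)=|j|$, so that $h_t^\pm\le H_t$. By (10), at the site $[yt]$,
$$
0\le P(h_t^-\ge r)-P(h_t\ge r)=P(h_t^-\ge r>h_t^+)\le P(H_t\ge r)-P(h_t^+\ge r).
$$
For $y_-\le y<y_+$ and $r$ scaled as in (a), both probabilities on the right tend to $F_{\rm GUE}(x)$. So $h_t$ has the same limit law as the one-sided process $h_t^-$. The case $y_-<y\le y_+$ is symmetric. With those inputs, this section alone proves the whole theorem.
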